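\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathbf{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\To}{\longrightarrow}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\we}{\stackrel{\sim}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stab}{\mathrm{st}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ner}{Ner}
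\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[The $n$-type of a Waldhausen $K$-theory spectrum]{The $n$-type of a Waldhausen $K$-theory spectrum and its minimal nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we present the $n$-type of the $K$-theory spectrum of a Waldhausen category as a functorial nilpotent simplicial group generated by exact cubes of degree at most $n$. Its nilpotency class is at most $2^{\ell(n)}$, where $\ell(n)$ counts the integers between $1$ and $n$ congruent to $1$, $2$, $3$ or $7$ modulo $8$. This bound is optimal for every $n$, already for the $K$-theory of the integers.
\end{abstract}
\maketitle

\section*{Introduction}

The spectrum $K\C{C}$ of a Waldhausen category $\C{C}$ is built from diagrams in $\C{C}$ of unbounded size \cite{Wal}. Muro and Tonks \cite{MT} showed that very small diagrams suffice for its $1$-type. They modelled it functorially by a stable quadratic module $\D_*\C{C}$, made of two groups of nilpotency class $2$ and generated by objects, weak equivalences and cofiber sequences.

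Here we extend their theorem to the $n$-type $P_nK\C{C}$ for all $n\geq1$, and we determine the least nilpotency class for which this can be done. Put
$$\ell(n)=\#\{\,i : 1\leq i\leq n,\ \ i\equiv 1,2,3,7 \pmod 8\,\}.$$
Our model $\D^n\C{C}$ is a simplicial group whose Moore complex has $n+1$ terms, with homology groups $K_0\C{C},\dots,K_n\C{C}$. It is defined for any Waldhausen category and has the following properties.
\begin{itemize}
\item It is \emph{small}: it is generated by the exact cubes of degree $\leq n$ in $\C{C}$. In degrees $0$ and $1$ these are the generators of $\D_*\C{C}$.
\item It is \emph{functorial}, and the morphisms $\D^n\C{C}\to\D^n\C{D}$ in the homotopy category correspond bijectively to those $P_nK\C{C}\to P_nK\C{D}$.
\item It has \emph{optimal nilpotency class}: its class is at most $2^{\ell(n)}$, and no simplicial group of lower class models $P_nK(\Z)$.
\end{itemize}
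The first values are
$$\begin{array}{c|cccccccc}
n&1&2&3\text{--}6&7,8&9&10&11\text{--}14&15,16\\\hline
2^{\ell(n)}&2&4&8&16&32&64&128&256
\end{array}$$

The classical way to obtain a nilpotent model is to divide a free simplicial group by a term of its lower central series. Curtis's connectivity theorem \cite{Cur} gives class $2^n$ in this way. We show that for $n\geq4$ the best class attainable by this method is exactly $2^{n-1}$. The optimal class $2^{\ell(n)}$ is of the order of its square root, and reaching it requires additional central relations. The function $\ell$ describes the edge of the Adams spectral sequence: the upper bound comes from Adams's vanishing theorem, and the lower bound from the image of $J$ and the $\mu$-family.

The algebraic models in \cite{MT} and its sequels \cite{MT2,MTW} stop at the $1$-type. For exact categories, presentations of the individual groups $K_n$ are due to Nenashev \cite{Nen} for $n=1$ and to Grayson \cite{Gra} in general, and K\"ock \cite{Koe} has bounded the size of the generators. These presentations do not record the Postnikov invariants. Abstract stable $2$-types are modelled in \cite{GJO}, and simplicial groups of low nilpotency class are studied in \cite{BM}. Vanishing lines were used for a related purpose, bounding torsion exponents of Postnikov sections, by Mathew \cite{Mat}.

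Our generators are borrowed from McCarthy \cite{McC}, who adapted the cubical construction of Eilenberg and Mac Lane \cite{EM} to compute the spectrum homology of the $K$-theory of an exact category. He also allows spectra as coefficients; see \cite{AK} for an $\infty$-categorical version of the construction. In Section \ref{sec2} we lift this chain complex, for any Waldhausen category, first to an explicit $\Gamma$-space and then to a free simplicial group with one generator for each nondegenerate cube. The comparison with $K\C{C}$ follows McCarthy's stabilization strategy. In Section \ref{sec3} we lower the nilpotency class, using the description of the Adams $E_2$-term in \cite{six}. Section \ref{sec4} contains the lower bounds. The combinatorics of cubes is collected in an appendix.

\section{The algebraic $n$-type $\D^n\C{C}$}\label{sec1}

Fix $n\geq1$ and any integer $N\geq n+3$. The number $N$ only serves to place us in the stable range. Groups are written additively, and $\gamma_rG$ is the lower central series, so $G$ has class $\leq c$ if $\gamma_{c+1}G=0$. Functors on groups are applied to simplicial groups dimensionwise. The Moore complex of a simplicial group is $M_jG=\bigcap_{i>0}\ker d_i$, with differential $d_0$, and a \emph{cycle} is an element all of whose faces vanish. We write $F$ for Milnor's free group functor on pointed simplicial sets, $S^k=\Delta[k]/\partial\Delta[k]$, and
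$$\Phi=FS^N.$$
Thus $\pi_{N+i}\Phi$ is the stable stem $\pi_i^s$ for $i<N$. We refer to \cite{Cur2} for the basic theory of simplicial groups.

\begin{defn}
A \emph{stable $n$-stage} is a simplicial group $G$ with $M_jG=0$ unless $N\leq j\leq N+n$. These objects span a full subcategory $\Ho\C{stage}_n$ of the homotopy category of simplicial groups.

If $G$ is trivial below dimension $N$, its \emph{truncation} $\tau G$ is the quotient by the normal subgroup of those $g$ such that $\theta^*g\in d_0M_{N+n+1}G$ for every simplicial operator $\theta^*$ with values in dimension $N+n$. It is a stable $n$-stage, and $G\to\tau G$ is an isomorphism on $\pi_j$ for $j\leq N+n$.
\end{defn}

For a connective spectrum $Z$ let $\lambda_nZ$ be the truncated Kan loop group of an $N$-reduced model of $\Omega^\infty\Sigma^{N+1}Z$. By the theorems of Kan and Freudenthal, $\lambda_n$ restricts to an equivalence from the homotopy category of spectra with homotopy groups in dimensions $0,\dots,n$ to $\Ho\C{stage}_n$.

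We now describe the generators.

\begin{defn}
Let $V_m$ be the set $\{0,1\}^m$ with a base point added. For $1\leq i\leq m$ and $u=0,1$ define pointed maps
$$\partial_i^0,\ \partial_i^+,\ \partial_i^1\colon V_m\To V_{m-1},\qquad \sigma_i^0,\ \sigma_i^1\colon V_{m-1}\To V_m$$
as follows. The map $\partial_i^+$ deletes the $i$-th coordinate. The map $\partial_i^u$ deletes it if it equals $u$, and sends the other elements to the base point. The map $\sigma_i^u$ inserts $u$ in the $i$-th place. Let $\C{cub}$ be the category generated by these maps.

A \emph{cubical object} $X$ is a functor $V_m\mapsto X_m$ from $\C{cub}$ to pointed simplicial sets which preserves zero maps. A $q$-simplex $x$ of $X_m$ is a \emph{cube} of \emph{type} $a=(m,q)$ and \emph{degree} $|x|=|a|=m+q$. It is \emph{degenerate} if it is the base point or lies in the image of some $\sigma_i^u$ or of a simplicial degeneracy. The chain complex $\Ch X$ is the free abelian group on the cubes modulo the degenerate ones, with differential
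$$\partial x=\sum_{i=1}^m(-1)^{i-1}(\partial_i^0x-\partial_i^+x+\partial_i^1x)-(-1)^m\sum_{j=0}^q(-1)^jd_jx.$$
The second sum is omitted if $q=0$.
\end{defn}

Let $\square^a$ be the cubical object freely generated by a cube $\iota_a$ of type $a$, and write $\square^0$ for $\square^{(0,0)}$. A cube $x$ of type $a$ in $X$ is the same as a map $x\colon\square^a\to X$. If $H$ is a functor from cubical objects to groups and $u\in H(\square^a)$, we put $u(x)=H(x)(u)\in H(X)$. We call $u$ \emph{normalized} if $u(x)=0$ whenever $x$ is degenerate.

\begin{defn}
Let $\C{C}$ be a Waldhausen category with zero object $*$, and let $S_2\C{C}$ be the Waldhausen category of its cofiber sequences. Let $\partial^0,\partial^+,\partial^1\colon S_2\C{C}\to\C{C}$ send $A\into B\onto B/A$ to $A$, $B$, $B/A$ respectively, and let
$$\sigma^0A=(A\stackrel{1}{\into}A\onto *),\qquad\sigma^1A=(*\into A\stackrel{1}{\onto}A).$$
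Applying these exact functors in each direction of the iterate $S_2^m\C{C}$, the innermost direction being the first, we obtain the cubical object of \emph{exact cubes}
$$(\Cub\C{C})_m=\Ner wS_2^m\C{C}.$$
\end{defn}

Exact cubes of degree $0$ are objects. Those of degree $1$ are weak equivalences and cofiber sequences. Those of degree $2$ are composable pairs of weak equivalences, weak equivalences of cofiber sequences, and $3\times3$ diagrams in $S_2S_2\C{C}$.

The first family of relations is a nonabelian lift of the differential $\partial$.

\begin{defn}\label{words}
We define simplicial groups $\G^dX$, functorial in the cubical object $X$, by induction on $d=0,\dots,n+1$. There is a generator $[x]$ in dimension $N+|x|$ for each cube of degree $\leq d$, and the relations are
\begin{enumerate}
\item $[x]=0$ if $x$ is degenerate;
\item $d_i[x]=0$ for $i>0$, and $d_0[x]=0$ if $|x|=0$;
\item $d_0[x]=\omega_a(x)$ if $x$ has type $a\neq(0,0)$.
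\end{enumerate}
Here the \emph{boundary word} $\omega_a$ is any chosen normalized cycle of dimension $N+|a|-1$ in $\G^{|a|-1}\square^a$ whose image in the abelianization is $\partial\iota_a$. In degree $1$ we take
$$\omega(A\we A')=-[A']+[A],\qquad \omega(A\into B\onto B/A)=-[B]+[B/A]+[A].$$
We put $\G X=\G^{n+1}X$ and $\G\C{C}=\G\Cub\C{C}$.
\end{defn}

Boundary words exist by Lemma \ref{existwords}. Since they are normalized, relation (3) is vacuous for degenerate cubes. Hence $\G^dX$ is a free simplicial group with one nondegenerate generator for each nondegenerate cube of degree $\leq d$. The Moore complex of its abelianization is the part of $\Ch X$ in degrees $\leq d$, shifted by $N$.

The remaining relations control the nilpotency class. For a prime $p$ and a group $G$, let $P_rG=P^{(p)}_rG$ be the mod $p$ lower central series of Zassenhaus. It is generated by the elements $p^jg$ with $g\in\gamma_iG$ and $ip^j\geq r$. For $t\geq0$ put
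$$Y_p^tG=\frac{\gamma_2G}{\gamma_2G\cap P_{p^t+1}G},\qquad L_p^tG=\frac{\gamma_2G\cap P_{p^t}G}{\gamma_2G\cap P_{p^t+1}G}\subset Y_p^tG.$$
Let $t(p)$ be the largest $t$ with $p^t\leq2^{\ell(n)}$. We omit the superscript $t$ when $t=t(p)$. Note that $Y_p=0$ for $p>2^{\ell(n)}$. The group
$$\overline{G}=G\Big/\Big(\gamma_2G\cap\bigcap_pP^{(p)}_{p^{t(p)}+1}G\Big)$$
has class $\leq2^{\ell(n)}$. Its commutator subgroup is $\prod_pY_pG$, because the $Y_pG$ are quotients of $\gamma_2G$ with finite, pairwise coprime exponents. Each $L_pG$ is an $\F_p$-vector space, central in $\overline{G}$.

\begin{defn}\label{central}
A system of \emph{central words} at $p$ consists of a finite set $E_p$, whose elements $e$ have degrees $1\leq|e|\leq n$, and normalized elements
$$\eps_{e,a}\in M_{N+|e|+|a|}L_p\G\square^a,\qquad e\in E_p,\quad |e|+|a|\leq n+1.$$
We write $\eps_e(x)=\eps_{e,a}(x)$, extend this linearly to $\Ch X$, and require:
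\begin{enumerate}
\item $d_0\eps_e(x)=\eps_e(\partial x)$;
\item for $1\leq i\leq n$, the classes of the cycles $\eps_{e,(0,0)}$ with $|e|=i$ form an $\F_p$-basis of a complement to the image of $\pi_{N+i}\gamma_2\Phi$ in $\pi_{N+i}Y_p\Phi$.
\end{enumerate}
Here we use that $\G\square^0=\Phi$. Central words exist by Lemma \ref{existcentral}.
\end{defn}

\begin{defn}
The stable $n$-stage $\D^n\C{C}$ is the truncation of the quotient of $\overline{\G\C{C}}$ by the central simplicial subgroup generated by all the elements $\eps_e(x)$, for all primes $p$.
\end{defn}

By construction, $\D^n\C{C}$ is functorial with respect to exact functors, has class $\leq2^{\ell(n)}$, and is generated by the exact cubes of degree $\leq n$. A cube $x$ of degree $n+1$ only contributes the relation $\omega(x)=0$.

\begin{rem}
The finitely many words $\omega_a$ and $\eps_{e,a}$ are chosen once, independently of $\C{C}$, and our results hold for every choice. The conditions on $\omega_a$ are decidable, being equations in finitely generated free groups and their abelianizations. Those on $\eps_{e,a}$ concern finite groups. So the words can be found by a terminating search, but we do not have a closed formula for them in general. A model given in closed form, though not nilpotent, is provided by Theorem \ref{gamma}.
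\end{rem}

Our main results are the following two theorems, proved in Sections \ref{sec3} and \ref{sec4}.

\begin{thm}\label{main}
For every $n\geq1$ and every Waldhausen category $\C{C}$ there is a natural isomorphism in $\Ho\C{stage}_n$
$$\D^n\C{C}\cong\lambda_nK\C{C}.$$
\end{thm}

\begin{thm}\label{sharp}
Let $\C{C}$ be the Waldhausen category of finitely generated free abelian groups, or that of finite pointed sets. No simplicial group of class $<2^{\ell(n)}$ is weakly equivalent to $\lambda_nK\C{C}$.
\end{thm}

One may ask what happens if the only law imposed is nilpotency. For $c\geq1$ put
$$\D^{n,c}\C{C}=\tau(\G\C{C}/\gamma_{c+1}\G\C{C}).$$

\begin{thm}\label{plain}
There is a natural isomorphism $\tau\G\C{C}\cong\lambda_nK\C{C}$ in $\Ho\C{stage}_n$. The projection $\tau\G\C{C}\to\D^{n,c}\C{C}$ is a weak equivalence for all $\C{C}$ if and only if
$$c\geq 2^n\quad\text{for } n\leq3,\qquad\qquad c\geq2^{n-1}\quad\text{for } n\geq4.$$
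\end{thm}

This is also proved in Section \ref{sec4}. Thus $\D^{1,2}$, $\D^{2,4}$, $\D^{3,8}$ and $\D^{4,8}$ are already models of optimal class, while for $n\geq5$ further relations are indispensable. The next proposition shows that the case $n=1$, $c=2$ is the main theorem of \cite{MT}. In its proof we use the notation of \cite[Section 1]{MT}, where $\D_*\C{C}$ is defined by relations numbered (1)--(9).

\begin{prop}
The Moore complex of $\D^{1,2}\C{C}$ is naturally isomorphic to the stable quadratic module $\D_*\C{C}$.
\end{prop}

\begin{proof}
For $G=\G^1X$, the Moore complex of $\tau(G/\gamma_3G)$ is the totally free stable quadratic module on the generators of $G$, see \cite[IV.B, IV.C]{Bau} and \cite[Section 4]{MT}. For $X=\Cub\C{C}$ it is presented by the generators of $\D_*\C{C}$ and relations (1)--(5). It remains to identify the relations $\omega_a(x)=0$ for $|a|=2$.

In the module associated with $\G^1\square^a$ there is only one normalized cycle with abelianization $\partial\iota_a$. Indeed, the difference of two such cycles has trivial Hurewicz image, so it is $\eta$ times an element of the bottom homotopy group. It therefore comes from the corners of $\square^a$, and vanishes by Lemma \ref{norm}~(2).

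For $a=(0,2)$ and $(1,1)$, relations (6) and (7) are such cycles, up to sign. For $a=(2,0)$, let $(A_{uv})$, $u,v\in\{0,+,1\}$, be a $3\times3$ diagram, and put $R_v=[A_{0v}\into A_{+v}\onto A_{1v}]$ and $C_u=[A_{u0}\into A_{u+}\onto A_{u1}]$. The relation is
\begin{equation}\label{nine}
R_++C_0+C_1^{[A_{01}]+[A_{00}]}=C_++R_0+R_1^{[A_{10}]+[A_{00}]}+\langle[A_{01}],[A_{10}]\rangle.
\end{equation}
In fact both sides have boundary $-[A_{++}]+[A_{11}]+[A_{10}]+[A_{01}]+[A_{00}]$, and they agree on degenerate diagrams.

Relation (8) is an instance of \eqref{nine} with $A_{01}=*$, and (9) is an instance with $A_{00}=A_{11}=*$. Conversely, \eqref{nine} holds in $\D_*\C{C}$, compare \cite[Proposition 1.6]{MT2}. To see this let $B=A_{+0}\cup_{A_{00}}A_{0+}$. Apart from the bracket, the two sides are the elements associated with the filtrations $A_{00}\into A_{0+}\into B\into A_{++}$ and $A_{00}\into A_{+0}\into B\into A_{++}$. By the associativity relation (8), both can be computed through $A_{00}\into B\into A_{++}$. They then differ only in the order of the summands of $B/A_{00}=A_{10}\vee A_{01}$, and (9) gives the bracket.
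\end{proof}

\section{A cubical model for the spectrum $K\C{C}$}\label{sec2}

In this section and the next we use the skeleta, the corners and the two lemmas of Appendix \ref{app}.

\begin{defn}
For a cubical object $X$ and a pointed set $T$ let
$$\Q X(T)=\Big(\bigvee_{m\geq0}\operatorname{Map}_*(V_m,T)\wedge X_m\Big)\Big/\big((gf,x)\sim(g,f_*x)\text{ for $f$ in }\C{cub}\big).$$
This is a $\Gamma$-space in the sense of \cite{Seg}. Its spectrum $\Q X(\Sph)$ has $k$-th space $\Q X(S^k)$. The structure maps are induced by fixed weak equivalences $S^1\wedge S^k\to S^{k+1}$.
\end{defn}

The functor $\Q$ is a left Kan extension. It commutes with colimits and with smashing by pointed simplicial sets, and
\begin{equation}\label{Qrep}
\Q\square^{(m,q)}(T)=T^{2^m}\wedge\Delta[q]_+.
\end{equation}
The spectrum $\Q X(\Sph)$ is connective. Its homology is computed by the complex $\Ch'X=\operatorname{colim}_k\widetilde{C}_{*+k}(\Q X(S^k))$, where $\widetilde{C}_*$ denotes reduced normalized chains.

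\begin{lem}\label{mono}
The functor $\Q$ preserves monomorphisms.
\end{lem}

\begin{proof}
By Lemma \ref{cells} it suffices to treat $\partial\square^{(m,q)}\subset\square^{(m,q)}$. This is the pushout product of the case $q=0$ with $\partial\Delta[q]_+\subset\Delta[q]_+$, so we may take $q=0$.

A nonzero map $g\colon V_m\to T$ factors through $\partial_i^+$ if it does not depend on the $i$-th coordinate, and through $\partial_i^u$ if it vanishes wherever that coordinate is $1-u$. For each $i$ these three conditions are mutually exclusive, and they are unaffected by composing with a face in another direction. Hence $g=g'f$ for a unique composite of faces $f$ and a unique $g'$ which factors through no face. Every element of $\Q\partial\square^{(m,0)}(T)$ other than the base point has a representative $(g',f_*\iota)$ of this kind, and its image in $T^{2^m}$ is $g'f$. Injectivity follows.
\end{proof}

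\begin{lem}\label{homology}
There is a natural chain map $\theta\colon\Ch X\to\Ch'X$ which is a quasi-isomorphism for $X=\square^0$. Any such map is a quasi-isomorphism for all $X$. The last assertion also holds within the category of cubical objects of dimension $\leq d$.
\end{lem}

\begin{proof}
The homology of $\Ch\square^a$ is concentrated in degree $0$ and has the corners as a basis, see Appendix \ref{app}. By \eqref{Qrep} the same is true of $\Ch'\square^a$. Let $\theta(\iota_{(0,0)})$ represent a generator. If $\theta$ is defined in degrees $<|a|$, then $\theta(\partial\iota_a)$ is a normalized cycle. By Lemma \ref{norm}~(2) it bounds a normalized chain, which we take as $\theta(\iota_a)$. This proves existence.

Any $\theta$ as in the statement is a quasi-isomorphism on each $\square^a$, by naturality. Both functors preserve colimits and monomorphisms, so they have Mayer--Vietoris sequences, and Lemma \ref{cells} applies.
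\end{proof}

\begin{thm}\label{gamma}
For any Waldhausen category $\C{C}$, the spectra $\Q\Cub\C{C}(\Sph)$ and $K\C{C}$ are naturally stably equivalent.
\end{thm}

\begin{proof}
Let $X^k$ be the cubical object obtained from $\Cub(S_\bullet^k\C{C})$ by taking the diagonal of all simplicial directions. Then $X^0=\Cub\C{C}$, and $X^k_0$ is the $k$-th space of $K\C{C}$. The identification $S_1\C{C}=\C{C}$ gives maps $S^1\wedge X^k\to X^{k+1}$ extending the structure maps of $K\C{C}$. Moreover $\Q(\square^0\wedge X_0^k)(\Sph)=\Sigma^\infty X^k_0$. We obtain natural maps
$$K\C{C}\simeq\operatorname*{hocolim}_k\Sigma^{-k}\Sigma^\infty X_0^k\To\operatorname*{hocolim}_k\Sigma^{-k}\Q X^k(\Sph)\longleftarrow\Q X^0(\Sph).$$
By Lemma \ref{homology} and the Whitehead theorem it suffices to prove:
\begin{itemize}
\item[(a)] $S^1\wedge X^k\to X^{k+1}$ induces an isomorphism on $H_*\Ch$;
\item[(b)] $\square^0\wedge X^k_0\to X^k$ induces an isomorphism on $H_j\Ch$ for $j<2k$.
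\end{itemize}

(a) Let $U'\into U\onto U''$ be a cofiber sequence of exact functors $\C{A}\to\C{B}$, that is, an exact functor $\C{A}\to S_2\C{B}$. It takes a cube $x$ of type $(m,q)$ in $\C{A}$ to a cube $hx$ of type $(m+1,q)$ in $\C{B}$, and $h$ preserves degenerate cubes. The formula for $\partial$ gives
$$\partial h+h\partial=U'_*-U_*+U''_*.$$
So $U_*=U'_*+U''_*$ on $H_*\Ch\Cub$.

For $1\leq j\leq r$ let $q_j\colon S_r\C{A}\to\C{A}$ take a filtered object to its $j$-th subquotient, and let $i_j\colon\C{A}\to S_r\C{A}$ be the iterated degeneracy with $q_ji_j=1$. Then $q_ji_l=*$ for $j\neq l$. There is a cofiber sequence $i_1q_1\into1\onto s_0d_0$ of exact endofunctors of $S_r\C{A}$. By induction on $r$ we get $1=\sum_j(i_jq_j)_*$ in homology. Therefore
$$(i_j)\colon\bigvee_{j=1}^r\Cub\C{A}\To\Cub S_r\C{A}$$
is an isomorphism on $H_*\Ch$. This map is the part in simplicial degree $r$ of $S^1\wedge\Cub\C{A}\to\Cub S_\bullet\C{A}$. Letting $\C{A}$ run over the terms of $S^k_\bullet\C{C}$, we deduce (a) from the Eilenberg--Zilber theorem.

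(b) Let $k\geq1$. The complex $\Ch X^k$ is the total complex of a bicomplex. Its $m$-th column is the direct summand of $\widetilde{C}_*(X^k_m)$ defined by the idempotent
$$\prod_{i=1}^m(1-\sigma_i^0\partial_i^0-\sigma_i^1\partial_i^1).$$
By the additivity theorem \cite[Theorem 1.4.2]{Wal}, the composites of faces $\partial^0_i,\partial^1_i$ give a weak equivalence $X^k_m\to(X^k_0)^{2^m}$. As $X_0^k$ is $(k-1)$-connected, $\widetilde{H}_j(X^k_m)$ is generated for $j<2k$ by the images of the $2^m$ iterated degeneracies $X^k_0\to X^k_m$. For $m\geq1$ the idempotent annihilates these images. Hence all columns but the zeroth are acyclic in degrees $<2k$, and (b) follows.
\end{proof}

We now turn to the free simplicial groups of Definition \ref{words}. Recall that the abelianization of a free simplicial group $G$ computes the reduced homology of its classifying space $\overline{W}G$, with a shift by one.

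\begin{lem}\label{existwords}
Any choice of boundary words in degrees $<d$, where $2\leq d\leq n+1$, can be extended to degree $d$.
\end{lem}

\begin{proof}
Let $|a|=d$ and $G=\G^{d-1}\square^a$. Let $G'=F(\bigvee_vS^N)\subset G$ be generated by the corners. The quotient of $\Ch\square^a$ by the corners is acyclic, and $\iota_a$ is its only generator of degree $\geq d$. So the homology of the pair $(\overline{W}G,\overline{W}G')$ is concentrated in dimension $N+d$, where it is infinite cyclic on $\partial\iota_a$. By the relative Hurewicz theorem this generator comes from $\pi_{N+d-1}(G,G')$.

The retractions $\rho_v\colon\square^a\to\square^0$ give a map $G\to\prod_v\Phi$ whose restriction to $G'$ is an isomorphism on $\pi_j$ for $j<2N$. Hence $\pi_{N+d-2}G'\to\pi_{N+d-2}G$ is injective, and our class lifts to a cycle $z\in G_{N+d-1}$. The abelianization of $z$ is exactly $\partial\iota_a$, since the Moore complex of the abelianization of $G$ vanishes above this dimension. As $\partial\iota_a$ is normalized, Lemma \ref{norm}~(1) shows that $\omega_a=\nu z$ is a boundary word.
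\end{proof}

\begin{prop}\label{free}
There is a natural $(n+1)$-connected map in the stable homotopy category
$$\Sigma^{-N-1}\Sigma^\infty\overline{W}\G\C{C}\To K\C{C}.$$
Consequently $\tau\G\C{C}\cong\lambda_nK\C{C}$ naturally in $\Ho\C{stage}_n$.
\end{prop}

\begin{proof}
We construct a natural homomorphism $\varphi\colon\G X\to F(\Q X(S^N))$. On cubes of degree $0$ it is determined by the identity of $\G\square^0=\Phi$. Suppose it is defined in degrees $<|a|\leq n+1$. Then $\varphi(\omega_a)$ is a normalized cycle of dimension $<2N$ in $F(\Q\square^a(S^N))$. By \eqref{Qrep}, the homotopy groups of this simplicial group are generated by the corners in those dimensions. Lemma \ref{norm}~(2) gives a normalized Moore chain with boundary $\varphi(\omega_a)$, which we take as $\varphi[\iota_a]$.

Since $\overline{W}FZ\simeq\Sigma Z$ naturally, $\varphi$ yields a natural stable map
$$\Sigma^{-N-1}\Sigma^\infty\overline{W}\G X\To\Q X(\Sph).$$
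For $X$ of dimension $\leq n+1$, its effect on homology is induced by the natural chain map $\Ch X\to\Ch'X$ obtained by abelianizing $\varphi$. It is therefore an equivalence, by Lemma \ref{homology}. In general $\G X=\G\sk_{n+1}X$, and $\Q\sk_{n+1}X(\Sph)\to\Q X(\Sph)$ is $(n+1)$-connected by the same lemma. Theorem \ref{gamma} gives the first assertion. The second follows from the Freudenthal suspension theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We first reduce questions about quotients of $\G X$ to the case of the sphere $\Phi$. The basic observation is the following consequence of Quillen's spectral sequence for the diagonal of a bisimplicial group \cite{Qui}.

\begin{lem}\label{cross}
Let $G$ and $G'$ be simplicial groups which are trivial below dimension $k$. If a bifunctor $B$ from groups to groups vanishes whenever either variable does, then $\pi_jB(G,G')=0$ for $j<2k$. If $T$ is a functor on groups with $T(0)=0$, then $T(G*G')\to TG\times TG'$ is an isomorphism on $\pi_j$ for $j<2k$.
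\end{lem}

\begin{proof}
The bisimplicial group $B(G_r,G'_s)$ is trivial if $r<k$ or $s<k$, which proves the first assertion. The map in the second is surjective, and its kernel is such a bifunctor.
\end{proof}

Given a finite positively graded set $E_p$, let $\E_pX$ be the simplicial $\F_p$-vector space whose Moore complex is the part of $\F_p[E_p]\otimes\Ch X$ in degrees $\leq n+1$, shifted by $N$, with differential $1\otimes\partial$. Call a functor from cubical objects to simplicial groups \emph{admissible} if it is a finite product of functors of the form $\E_p$ or $T\G$, where $T$ is a functor on groups preserving the trivial group and filtered colimits. Call a homomorphism an \emph{$n$-equivalence} if it is an isomorphism on $\pi_j$ for $j\leq N+n$.

\begin{lem}\label{reduce}
A natural homomorphism between admissible functors which is an $n$-equivalence for $X=\square^0$ is an $n$-equivalence for all $X$.
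\end{lem}

\begin{proof}
An admissible functor $H$ depends only on the $(n+1)$-skeleton and preserves filtered colimits. It also has the following three properties.

(A) \emph{$H(X\vee X')\to HX\times HX'$ is an $n$-equivalence.} This is clear for $\E_p$, and follows from Lemma \ref{cross} for $T\G$.

(B) \emph{The inclusion of the corners $\bigvee_v\square^0\to\square^a$ induces an $n$-equivalence if $|a|\leq n+1$.} It induces a quasi-isomorphism on $\Ch$, which settles the case of $\E_p$. On $\G$ it therefore induces a weak equivalence of free simplicial groups. This is a simplicial homotopy equivalence, and so is preserved by $T$.

(C) \emph{Let $X=X'\cup_AX''$, where $A\to X'$ is injective, and let $B_k=X'\vee A^{\vee k}\vee X''$ be the two-sided bar construction. Then $\operatorname{diag}H(B_\bullet)\to HX$ is a weak equivalence.} Indeed, $\G$ preserves colimits, and in each dimension $l$ the group $(\G A)_l$ is a free factor of $(\G X')_l$. So the augmented simplicial group $(\G B_\bullet)_l\to(\G X)_l$ has an extra degeneracy, and it still has one after applying $T$. For $\E_p$ use the same argument with direct sums.

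Now let $H\to H'$ be as in the statement. By (A) and (B) it is an $n$-equivalence on each $\square^a$ with $|a|\leq n+1$. If it is an $n$-equivalence on $X'$, $A$ and $X''$, then it is one on each $B_k$ by (A), so $\tau HB_k\to\tau H'B_k$ is a weak equivalence. The kernels of the truncation maps are $(N+n)$-connected, so truncating does not change the homotopy groups of the diagonals in dimensions $\leq N+n$. By (C), $HX\to H'X$ is an $n$-equivalence. Lemma \ref{cells} completes the proof.
\end{proof}

To study $\Phi$ we need the following known results. We state them at level $N$, which is within the stable range for all stems $i\leq n+1$; see also Lemma \ref{stable}. We write $\Ext^{t,t+i}$ for the $E_2$-term of the mod $p$ Adams spectral sequence of the sphere.

\begin{thm}\label{known}
Let $p$ be a prime.
\begin{enumerate}
\item \emph{(\cite{six})} For $i\leq n+1$, $\pi_{N+i}(P_r\Phi/P_{r+1}\Phi)=0$ unless $r$ is a power of $p$. The connecting homomorphisms make the vector spaces
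$$\Lambda^t_i=\pi_{N+i}(P_{p^t}\Phi/P_{p^t+1}\Phi)$$
into a complex, $d\colon\Lambda^t_i\to\Lambda^{t+1}_{i-1}$, with homology $\Ext^{t,t+i}$ for $i\leq n$. For $p=2$, $\Lambda^t_i$ has a basis indexed by the sequences $(i_1,\dots,i_t)$ of nonnegative integers with sum $i$ and $2i_j\geq i_{j+1}$.
\item \emph{(\cite{Rec}, \cite[Chapters IV and VI]{BK})} For $1\leq i\leq n$, the map $\pi_i^s\to\lim_r\pi_{N+i}(\Phi/P_r\Phi)$ identifies the target with the $p$-primary part of $\pi^s_i$.
\item \emph{(\cite{Ada}, \cite[Theorem 3.4.5]{Rav})} Let $i>0$. For $p=2$, $\Ext^{t,t+i}=0$ if $t>\ell(i)$. For odd $p$, $\Ext^{t,t+i}=0$ if $i<(2p-2)t-2$, and also if $i<(2p-2)t-1$ and $p\nmid t$.
\end{enumerate}
\end{thm}

\begin{lem}\label{vanish}
For every prime $p$, $\Ext^{t,t+i}=0$ if $1\leq i\leq n$ and $t>t(p)$.
\end{lem}

\begin{proof}
For $p=2$ we have $t(2)=\ell(n)$. Let $p$ be odd, and suppose that $\Ext^{t,t+i}\neq0$ with $t\geq1$ and $1\leq i\leq n$. We must show $p^t\leq2^{\ell(n)}$. Since $\ell(n)\geq n/2$ and $n\geq(2p-2)t-2$, we have $2^{\ell(n)}\geq2^{(p-1)t-1}$. This is at least $p^t$ unless $p=3$ and $t\leq2$. For $p=3$ and $t=1$ we have $n\geq3$, so $2^{\ell(n)}\geq8$. For $p=3$ and $t=2$ we have $n\geq7$, so $2^{\ell(n)}\geq16$.
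\end{proof}

The next lemma is the reason why the nilpotency class can be lowered. The group $Y_p\Phi$ has more homotopy than the sphere, but all of the excess is carried by the central subgroup $L_p\Phi$.

\begin{lem}\label{split}
Let $1\leq i\leq n$. The map $\pi^s_i=\pi_{N+i}\gamma_2\Phi\to\pi_{N+i}Y_p\Phi$ is injective on the $p$-primary part and zero on the other primary parts. There is a subspace of $\pi_{N+i}L_p\Phi$ which maps isomorphically onto a complement of its image.
\end{lem}

\begin{proof}
The group $(\gamma_2\Phi\cap P_r\Phi)/(\gamma_2\Phi\cap P_{r+1}\Phi)$ is the kernel of the surjection from $P_r\Phi/P_{r+1}\Phi$ to the corresponding subquotient of the abelianization of $\Phi$. The latter is a $K(\Z/p,N)$ if $r$ is a power of $p$, and is trivial otherwise. Moreover $\gamma_2\Phi$ is trivial in dimensions $\leq N$. It follows that $\bar\Lambda^t_i=\pi_{N+i}L^t_p\Phi$ equals $\Lambda_i^t$ for $i>0$ and vanishes for $i\leq0$. Likewise $y^t_i=\pi_{N+i}Y^t_p\Phi$ equals $\pi_{N+i}(\Phi/P_{p^t+1}\Phi)$ for $i>0$. By Theorem \ref{known}~(1) there are exact sequences
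$$y^t_{i+1}\stackrel{\delta}\To\bar\Lambda^{t+1}_i\stackrel{\alpha}\To y^{t+1}_i\stackrel{\beta}\To y^t_i\stackrel{\delta}\To\bar\Lambda^{t+1}_{i-1},\qquad i\leq n,$$
with $d=\delta\alpha$. By Lemma \ref{vanish}, the complex $\bar\Lambda$ is exact at $\bar\Lambda^t_j$ for all $t>t(p)$ and $j\leq n$.

For $t\geq t(p)$ let $A^t=\ker\delta=\operatorname{im}\beta\subset y^t_i$, and let $U^t$ be a complement of the cycles in $\bar\Lambda^t_i$. The group $\delta(y^t_i)$ consists of cycles, since $\alpha\delta=0$. By exactness at $\bar\Lambda^{t+1}_{i-1}$, the map $\delta\alpha$ takes $U^t$ isomorphically onto it. Hence $\alpha$ is injective on $U^t$, and
$$y^t_i=A^t\oplus\alpha U^t.$$

We claim that $\beta\colon A^{t+1}\to A^t$ is bijective. It is onto because $A^t=\beta(A^{t+1}\oplus\alpha U^{t+1})$ and $\beta\alpha=0$. An element of its kernel is $\alpha z$ with $z\in\bar\Lambda^{t+1}_i$ and $dz=0$. By exactness $z=\delta\alpha z'$ for some $z'$, so $\alpha z=0$.

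It follows that $\lim_ty^t_i=\lim_tA^t=A^{t(p)}$. By Theorem \ref{known}~(2) this is the $p$-primary part of $\pi_i^s$. The required subspace is $U^{t(p)}$.
\end{proof}

\begin{lem}\label{existcentral}
Systems of central words exist.
\end{lem}

\begin{proof}
Let $E_p$ be the union of bases of the finite-dimensional subspaces in Lemma \ref{split}, and let $\eps_{e,(0,0)}$ be a cycle representing $e$. Suppose that $\eps_e$ is defined on cubes of degree $<|a|$, where $|e|+|a|\leq n+1$. Then $\eps_e(\partial\iota_a)$ is a normalized cycle of dimension $\leq N+n$ in $L_p\G\square^a$. Its class comes from the corners, by properties (A) and (B) in the proof of Lemma \ref{reduce}. Now Lemma \ref{norm}~(2) provides $\eps_{e,a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The central words define natural homomorphisms $\E_pX\to L_p\G X$, $e\otimes x\mapsto\eps_e(x)$. Put $\E X=\prod_p\E_pX$ and $YX=\prod_pY_p\G X$, and let $\eps\colon\E X\to YX$ be the product map. Since its image is central, adding the projection gives a natural homomorphism of admissible functors
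\begin{equation}\label{key}
\gamma_2\G X\times\E X\To YX.
\end{equation}
For $X=\square^0$ it is an $n$-equivalence, by Lemma \ref{split} for all primes and Definition \ref{central}~(2). By Lemma \ref{reduce} it is an $n$-equivalence for all $X$.

Next we show that $\eps$ is injective on Moore complexes in dimensions $\leq N+n$. For $X=\square^a/\partial\square^a$ the Moore complex of $\E X$ has zero differential, so the assertion follows from the injectivity of \eqref{key} on homotopy groups. In general, let $\xi=\sum_x\xi_x\otimes x$ be a nonzero element of dimension $\leq N+n$, the sum running over nondegenerate cubes. Choose $x$ of maximal degree $d$ with $\xi_x\neq0$, and let $a$ be its type. Then $\xi$ lies in $\E\sk_dX$. The map $\sk_dX\to\square^a/\partial\square^a$ which collapses all other cells takes $\xi$ to $\xi_x\otimes\iota_a\neq0$. Hence $\eps(\xi)\neq0$ in $Y\sk_dX$. Finally $Y\sk_dX\to YX$ is injective, because $\G\sk_dX$ is a retract of $\G X$ in each dimension.

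It follows that $\E X\to\eps(\E X)$ is an $n$-equivalence. In particular $\pi_j\eps(\E X)\to\pi_jYX$ is injective for $j\leq N+n$, so its cokernel is $\pi_j(YX/\eps(\E X))$. Using \eqref{key} again, we see that
$$\gamma_2\G X\To YX/\eps(\E X)$$
is an $n$-equivalence. This is the map induced on commutator subgroups by the projection $\G X\to\overline{\G X}/\eps(\E X)$, which is the identity on abelianizations. By the five lemma the projection is an $n$-equivalence as well. Taking $X=\Cub\C{C}$ and truncating, we obtain a natural weak equivalence $\tau\G\C{C}\to\D^n\C{C}$. The theorem now follows from Proposition \ref{free}.
\end{proof}

\section{Lower bounds for the nilpotency class}\label{sec4}

For a functor $T$ on groups with $T(0)=0$, let $T^\stab$ be the spectrum of the $\Gamma$-space $TF$. Its $k$-th space is $TFS^k$. Short exact sequences of functors give cofiber sequences of spectra. The identity functor gives the sphere $\Sph$ and abelianization gives $H\Z$, so $\gamma_2^\stab$ is the fiber of $\Sph\to H\Z$. The next two lemmas are standard; the arguments go back to Dold and Puppe \cite{DP}.

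\begin{lem}\label{stable}
For $i<N$ we have $\pi_{N+i}T\Phi\cong\pi_iT^\stab$.
\end{lem}

\begin{proof}
The simplicial group $F(S^1\wedge S^k)$ is homotopy equivalent to $FS^{k+1}$. It is the diagonal of the bisimplicial group whose $r$-th row is the free product of $r$ copies of $FS^k$. By Lemma \ref{cross}, applying $\pi_jT$ to the rows gives the nerve of the abelian group $\pi_jTFS^k$ if $j<2k$. The zeroth row is trivial. Hence the spectral sequence of \cite{Qui} shows that $\pi_jTFS^k\to\pi_{j+1}TFS^{k+1}$ is an isomorphism for $j<2k$.
\end{proof}

\begin{lem}\label{layers}
Let $r\geq2$. If $r$ is a power of $2$ then $(\gamma_r/\gamma_{r+1})^\stab$ is a wedge of suspensions of $H\F_2$. Otherwise its $2$-localization is trivial.
\end{lem}

\begin{proof}
For a free group with abelianization $A$, the quotient $\gamma_r/\gamma_{r+1}$ is the component $\Lie^rA$ of the free Lie ring. Being abelian, it gives a generalized Eilenberg--Mac Lane spectrum. For $0<j<r$ let $B(A,A')$ be the summand of $\Lie^r(A\oplus A')$ of bidegree $(j,r-j)$. The diagonal and the sum induce maps $\Lie^rA\to B(A,A)\to\Lie^rA$ whose composite is multiplication by $\binom{r}{j}$. By Lemma \ref{cross}, all these binomial coefficients annihilate the stable homotopy groups. Their greatest common divisor is $2$ if $r$ is a power of $2$, and is odd otherwise.
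\end{proof}

\begin{lem}\label{dies}
Let $\alpha\in\pi_i^s$, $i>0$, be a $2$-primary element of mod $2$ Adams filtration $\geq t$. If $1\leq c<2^t$, then $\alpha$ maps to zero in $\pi_i(\gamma_1/\gamma_{c+1})^\stab$.
\end{lem}

\begin{proof}
Write $I=\gamma_2^\stab$, so that $\pi_iI\cong\pi^s_i$. The cofiber sequence $\Sph\to H\Z\to\Sigma I$ is short exact in mod $2$ homology. Hence $I\to\Sph$ induces a map of Adams spectral sequences which raises filtration by one and is the connecting homomorphism on $E_2$, see \cite[Theorem 2.3.4]{Rav}. The $E_2$-term of $H\Z$ is concentrated in stem $0$, where it agrees with that of $\Sph$. So this map identifies the spectral sequence of $I$ with the part in positive stems of that of $\Sph$. In particular, the lift $\tilde\alpha\in\pi_iI$ of $\alpha$ has filtration $\geq t-1$.

By Lemma \ref{layers}, the $2$-localization of $(\gamma_2/\gamma_{c+1})^\stab$ is an iterated extension of at most $t-1$ wedges of suspensions of $H\F_2$, one for each power of $2$ between $2$ and $c$. Any map of Adams filtration $\geq t-1$ into such a spectrum is null. Thus the $2$-primary element $\tilde\alpha$ vanishes in $\pi_i(\gamma_2/\gamma_{c+1})^\stab$, and the lemma follows.
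\end{proof}

We use the following known elements. For each positive $i\equiv1,2,3,7\pmod8$ there is an element $\alpha_i\in\pi_i^s$ of order $2$ and Adams filtration $\ell(i)$, see \cite{DM} and \cite[Section 3.4]{Rav}. For $i\equiv1,2$ it is Adams's element $\mu_i$, whose image in $\pi_iko$ is nonzero \cite{AdaJ}. For $i\equiv3,7$ it is the element of order $2$ in the image of $J$.

All the $\alpha_i$ have nonzero image in $K_i(\Z)$. For $i\equiv1,2$ this holds because the unit of $ko$ factors through $K(\Z)$. For $i\equiv3,7$ it is Quillen's theorem that the image of $J$ in these dimensions injects into $K_i(\Z)$ \cite{QuiL}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $i\leq n$ be the largest integer congruent to $1$, $2$, $3$ or $7$ modulo $8$, so that $\ell(i)=\ell(n)$. For both categories the unit $\Sph\to K\C{C}$ is nonzero on $\alpha_i$; for finite pointed sets it is an equivalence, by the Barratt--Priddy--Quillen theorem \cite{Seg}.

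Let $H$ be a simplicial group of class $c$ weakly equivalent to $\lambda_nK\C{C}$. The unit is represented by a homomorphism $\Phi\to H$, which is nonzero on $\alpha_i\in\pi_{N+i}\Phi$. It factors through $\Phi/\gamma_{c+1}\Phi$. Lemmas \ref{stable} and \ref{dies} now show that $c\geq2^{\ell(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plain}]
The first assertion is part of Proposition \ref{free}. We claim that the projection is a weak equivalence for all $\C{C}$ if and only if
\begin{equation}\label{cond}
\pi_i^s\To\pi_i(\gamma_1/\gamma_{c+1})^\stab\quad\text{is bijective for all }i\leq n.
\end{equation}
This condition is sufficient by Lemmas \ref{stable} and \ref{reduce}. For necessity let $\C{C}$ be the category of finite pointed sets. Then $\overline{W}\G\C{C}$ has the homotopy type of a complex of dimension $\leq N+n+2<2N$. So the map of Proposition \ref{free} desuspends, and gives an $(N+n+1)$-connected homomorphism $\G\C{C}\to\Phi$. Hence a free simplicial group homotopy equivalent to $\Phi$ is obtained from $\G\C{C}$ by attaching generators of dimension $\geq N+n+2$. These do not affect the homotopy groups of the nilpotent quotients in dimensions $\leq N+n$. The claim follows.

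The bound in the statement is $c\geq\max(2^{\ell(n)},2^{n-1})$. We use Curtis's connectivity theorem \cite{Cur}, which in the stable range says that
\begin{equation}\label{curtis}
\pi_i\gamma_r^\stab=0\quad\text{for } i<\log_2r.
\end{equation}
Suppose the bound holds. By \eqref{curtis}, $\pi_i\gamma_{c+1}^\stab=0$ for $i\leq n-1$, so the maps \eqref{cond} are surjective. They are injective because the $n$-equivalence $\Phi\to\overline{\Phi}/\eps(\E\square^0)$ in the proof of Theorem \ref{main} factors through $\Phi/\gamma_{c+1}\Phi$.

If $c<2^{\ell(n)}$, then \eqref{cond} fails by Lemma \ref{dies}, applied to the element $\alpha_i$ of the previous proof. Finally suppose that $c<2^{n-1}$, say $2^{k-1}\leq c<2^k$ with $1\leq k\leq n-1$. It suffices to show that $\pi_k\gamma_{c+1}^\stab\neq0$, for then \eqref{cond} fails for $i=k$ or $i=k+1$. Put $r=2^k$. By Lemma \ref{layers}, $\gamma_r^\stab\to\gamma_{c+1}^\stab$ is a $2$-local equivalence. By \eqref{curtis}, $\pi_j\gamma_r^\stab=\pi_j(\gamma_r/\gamma_{r+1})^\stab$ for $j\leq k$. This is an $\F_2$-vector space, and it vanishes for $j<k$.

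Assume that it also vanishes for $j=k$. For a free group with abelianization $A$ and $p=2$, the quotient $P_r/P_{r+1}$ is the component $\Lie^r_{\mathrm{res}}(A/2)$ of the free restricted Lie algebra. There is a natural exact sequence
$$0\To(\Lie^rA)/2\To\Lie^r_{\mathrm{res}}(A/2)\To\Lie^{r/2}_{\mathrm{res}}(A/2)\To0,$$
in which the cokernel is identified by means of the restriction operation $x\mapsto x^{[2]}$. Under our assumption the first term has trivial stable $\pi_k$, so $\Lambda^k_k$ injects into $\Lambda^{k-1}_k$. Now count the bases in Theorem \ref{known}~(1). The sequences for $\Lambda^k_k$ which end in $0$ correspond bijectively to the sequences for $\Lambda^{k-1}_k$, and there is one more, $(1,\dots,1)$. This contradiction finishes the proof.
\end{proof}

\appendix

\section{Cubical objects and normalized elements}\label{app}

The generators of $\C{cub}$ satisfy
$$\partial_i^u\sigma_i^u=\partial_i^+\sigma_i^u=1,\qquad\partial_i^{1-u}\sigma_i^u=0,$$
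and operators in different directions commute, after renumbering. With these rules any composite can be rewritten either as zero or as a composite of faces followed by a composite of degeneracies. A nonzero map determines which coordinates are deleted and inserted, and with which superscripts. Hence this factorization is unique and the rules are a presentation of $\C{cub}$. In particular $\Cub\C{C}$ is well defined.

From now on, faces and degeneracies include the simplicial ones. Let $\sk_dX$ be the subobject of $X$ generated by the cubes of degree $\leq d$. We say that $X$ has \emph{dimension} $\leq d$ if $X=\sk_dX$, and we put $\partial\square^a=\sk_{|a|-1}\square^a$.

\begin{lem}\label{cells}
Any inclusion $X\subset X'$ of cubical objects is obtained by attaching, in order of degree, one copy of $\square^a$ along $\partial\square^a$ for each nondegenerate cube of $X'$ not in $X$. Consequently, a class of cubical objects contains all those of dimension $\leq d$ provided that it contains $*$ and the $\square^a$ with $|a|\leq d$, and is closed under pushouts along monomorphisms and under filtered unions.
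\end{lem}

\begin{proof}
The cubes of $\square^a$ outside $\partial\square^a$ are the iterated degeneracies of $\iota_a$. So it suffices to show that each cube other than the base point is $\sigma x$ for a unique nondegenerate $x$ and a unique composite of degeneracies $\sigma$. Existence is clear. Suppose that $\sigma x=\sigma'x'$ with $|x|\geq|x'|$, and let $f$ be any composite of faces with $f\sigma=1$. Then $x=f\sigma'x'$. Factor $f\sigma'$ as faces followed by degeneracies. No degeneracy occurs, since $x$ is nondegenerate, and then no face occurs, by degree. Thus $x=x'$ and $f\sigma'=1$. As this holds for every such $f$, we have $\sigma=\sigma'$.
\end{proof}

Let $a=(m,q)$ and $v\in\{0,1\}^m$. The \emph{corner} $\kappa_v\colon\square^0\to\square^a$ is the initial vertex of the face $\partial_1^{v_1}\cdots\partial_m^{v_m}\iota_a$. Let $\rho_v\colon\square^a\to\square^0$ be the cube $s_0^q\sigma_m^{v_m}\cdots\sigma_1^{v_1}\iota_{(0,0)}$. Then $\rho_v\kappa_w$ is the identity if $v=w$ and is zero otherwise.

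Up to signs, $\Ch\square^a$ is the tensor product of the normalized chains of $\Delta[q]$ and $m$ copies of the complex $\Z\to\Z^3$, $1\mapsto(1,-1,1)$. Its homology is therefore concentrated in degree $0$, with the corners as a basis.

The last lemma is the form of the method of acyclic models used in this paper. It applies to nonnegative chain complexes through the Dold--Kan correspondence.

\begin{lem}\label{norm}
Let $a\neq(0,0)$, and let $H$ be a functor on cubical objects with $H(*)=0$.
\begin{enumerate}
\item If $H$ takes values in groups, there is a retraction of sets $\nu$ from $H(\square^a)$ onto the normalized elements, which commutes with natural homomorphisms $H\to H'$.
\item Suppose that $H$ takes values in simplicial groups with abelian homotopy groups. Let $z\in H(\square^a)_j$ be a normalized cycle whose class lies in the subgroup generated by the images of $\pi_jH(\square^0)$ under the corners. Then $z=d_0u$ for a normalized $u\in M_{j+1}H(\square^a)$.
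\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\psi_1,\dots,\psi_r$ be the following idempotent operators on cubes of type $a$: first the $\sigma_i^u\partial_i^u$, in any order, and then $s_0d_1,\dots,s_{q-1}d_q$. A cube is degenerate if and only if some $\psi_k$ fixes it. For $k<l$, the operator $\psi_l$ preserves the set of cubes fixed by $\psi_k$. This holds because operators in different directions commute, $\partial_i^{1-u}\sigma_i^u=0$, and $s_jd_{j+1}s_i=s_is_{j-1}d_j$ for $i<j$.

Given $w\in H(\square^a)$, put $w_0=w$ and
$$w_l(x)=w_{l-1}(x)-w_{l-1}(\psi_lx).$$
By induction, $w_l$ vanishes on the cubes fixed by any of $\psi_1,\dots,\psi_l$. So $\nu w=w_r$ is normalized. The construction fixes normalized elements and commutes with natural homomorphisms.

(2) Write the class of $z$ as $\sum_v(\kappa_v)_*y_v$. Each $\rho_v$ is a degenerate cube, so $(\rho_v)_*z=0$, and hence $y_v=0$. Thus $z=d_0w$ for some $w\in M_{j+1}H(\square^a)$. Since $\nu$ commutes with the face operators of $H$, the element $u=\nu w$ lies in the Moore complex, and $d_0u=\nu z=z$.
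\end{proof}

\end{document}
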